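\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bmc}{\bm{c}}\newcommand{\bme}{\bm{e}}\newcommand{\bmg}{\bm{g}}\newcommand{\bmh}{\bm{h}}
\newcommand{\bms}{\bm{s}}\newcommand{\bmu}{\bm{u}}\newcommand{\bmv}{\bm{v}}\newcommand{\bmw}{\bm{w}}
\newcommand{\bmx}{\bm{x}}\newcommand{\bmy}{\bm{y}}\newcommand{\bmz}{\bm{z}}
\newcommand{\bal}{\bm{\alpha}}\newcommand{\bbe}{\bm{\beta}}
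\newcommand{\tx}{\tilde{\bm{x}}}\newcommand{\ty}{\tilde{\bm{y}}}
\newcommand{\did}{d_{\mathrm{id}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|_1}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Optimal-Redundancy Codes for the $\ell$-Symbol Read Channel\\ Beyond the Window Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell$-symbol read channel lists, in order, the length-$\ell$ substrings ($\ell$-mers) of a $q$-ary sequence. For fixed $q$, $\ell$ and $t$, correcting $t$ deleted $\ell$-mers requires $t\log n-O(1)$ redundant bits, and Ye and Ge attained this bound for $t\le\ell/2$. We attain it, for every $q\ge2$ and $\ell\ge2$, whenever $t\le2\lfloor2\ell/3\rfloor$. This range contains every $t\le\ell$ and extends to about $4\ell/3$. For all larger $t$ we obtain redundancy $(2t-2\lfloor2\ell/3\rfloor)\log n+O(1)$, which improves on the coefficient $2t-1$ known for ordinary deletion codes. When $\ell$-mers may also be inserted or substituted, the optimal redundancy is shown to be $t\log n+O(1)$ for all $t\le\ell-1$; the previous range was about $t\le\ell/6$. The codes use power-sum syndromes with random locators. These separate, by an algebraic argument, the confusable pairs whose long runs stay aligned, and they act as a random hash on the remaining pairs, which we show to be few. The optimal coefficient for larger $t$ remains open.
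\end{abstract}

\section{Introduction}
A sequence $\bmz=z_1\cdots z_N$ that passes under a sliding window of length $\ell$ produces the \emph{read vector}
$$
\cR_\ell(\bmz)\triangleq\left(\bmz_{[1,\ell]},\bmz_{[2,\ell+1]},\ldots,\bmz_{[N-\ell+1,N]}\right),
$$
where $\bmz_{[i,j]}=z_i\cdots z_j$. The entries of this vector are called $\ell$-mers. An adversary removes up to $t$ of them, and the receiver has to determine the sequence. We ask how much redundancy this takes when the alphabet size $q$ and the parameters $\ell,t$ are fixed and the code length $n$ grows. We also consider an adversary who may insert and substitute $\ell$-mers.

\subsection{Motivation and Related Work}
\subsubsection{\textbf{Nanopore Sequencing}}
The current measured in a nanopore depends on several neighboring nucleotides at once \cite{Mao}. Xie and Chen \cite{XC25,XC} modeled the output of a basecaller as a corrupted read vector. For deletions, they proved the lower bound $t\log n-O(1)$ and constructed codes with redundancy $t\log n+O(\log\log n)$ for $t\le\min\{(\ell-1)/2,(\ell+2)/3\}$. For arbitrary edits of $\ell$-mers, they obtained the same redundancy for $t\le\min\{(\ell-1)/4,(\ell+2)/6\}$.

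\vspace{5pt}
\subsubsection{\textbf{$\ell$-Symbol Read Channel}}
Overlapping reads were first studied under substitution errors \cite{CB,YBS}. Chee and Vu \cite{CV} considered deletions for $\ell=2$, and closely related models appear in DNA labeling \cite{HY} and racetrack memories \cite{CKV}. The work closest to ours is that of Ye and Ge \cite{YG}. Their main theorem gives redundancy $t\log n+O(1)$ for $t\le\ell/2$. They also obtain $(2t-1)\log n+O(1)$ for $\ell=2t-1$ and $t\ge3$, and they treat $(\ell,t)=(2,2),(3,2),(3,3)$ separately. For these three pairs their coefficients of $\log n$ are $2,2,5$ in the binary case and $4,3,7$ in the non-binary case. They pose the determination of the optimal redundancy for $t>\ell/2$ as an open problem.

\vspace{5pt}
\subsubsection{\textbf{Ordinary Deletion and Edit Codes}}
A code that corrects $t$ deletions (respectively, edits) of symbols also corrects $t$ deletions (respectively, edits) of $\ell$-mers. Levenshtein's bound \cite{Lev} therefore gives the coefficient $2t$ for every $\ell$. En Gad recently lowered it to $2t-1$ for $t\ge2$, first existentially \cite{EG} and then explicitly \cite{EG2}. To our knowledge, $2t-1$ is the best published coefficient for $t>\ell/2$ and $t\ge2$, apart from the two binary cases with coefficient $2$ above.

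\subsection{Our Contribution}
First, for all $q\ge2$, $\ell\ge2$ and $t\ge1$, we prove that there are $\ell$-read $t$-deletion correcting codes with redundancy
$$
\max\left\{t,\;2t-2\floor{2\ell/3}\right\}\log n+O(1).
$$
This is optimal up to an additive constant when $t\le2\floor{2\ell/3}$. That range is about $8/3$ times as long as the range in \cite{YG}, and it contains every $t\le\ell$. In particular, it contains the family $\ell=2t-1$ and all three sporadic pairs of \cite{YG}, over every alphabet. For every $t\ge2$, the coefficient is at most $2t-2$.

Second, for $t$ insertions, deletions and substitutions of $\ell$-mers, we obtain redundancy $\max\{t,2t-\ell+1\}\log n+O(1)$. This is optimal up to an additive constant for all $t\le\ell-1$.

Finally, we show that a lookup table of polynomial size suffices to decode such codes in polynomial time. With $O(\log\log n)$ further redundant bits, it also suffices to encode them.

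\subsubsection{\textbf{Comparison}}
The constructions in \cite{XC,YG} number the periodic substrings of a codeword and need this numbering to survive every error pattern. This requirement is the source of the restriction on $t$. Our proof differs in three ways.
\begin{itemize}
\item We number only the long runs. The whole substring between two consecutive long runs is treated as one item. Replacing such an item costs two units of error, and an error that does so also costs the adversary at least two units. Overlaps between periodic substrings then play no role.
\item We allow the numbering to break. This takes two expensive errors, so only $O(n^{2t-2\floor{2\ell/3}})$ partners of a given sequence are affected in the deletion model.
\item We choose the locators of the power sums at random. The same syndromes then separate most sequences from all of these partners, with no further checks.
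\end{itemize}
Several ingredients are borrowed. Power sums of run indices come from codes for repetition errors \cite{DA} and are used for this channel in \cite{YG}. Cutting a sequence at marker patterns is familiar from \cite{BGZ}, and sketching a set by its BCH syndrome from \cite{DORS}. Discarding the sequences that collide with a thin family of exceptional partners under a random linear hash is a step in \cite{EG}. Unlike the syndromes in \cite{XC,YG}, ours are found by the probabilistic method. Table~\ref{tab} collects the bounds.

\begin{table}[!htbp]
\centering
\caption{Upper bounds on the redundancy, for all $q\ge2$ unless stated otherwise}
\label{tab}
\begin{tabular}{c|c|c|c}
\hline\hline
Errors & Parameters & Redundancy & Reference\\
\hline
deletions & $t\le\ell/2$ & $t\log n+O(1)$ & \cite{YG}\\
deletions & $(\ell,t)\in\{(2,2),(3,2)\}$, $q=2$ & $2\log n+O(1)$ & \cite{YG}\\
deletions & $\ell=2t-1$, $t\ge2$ & $(2t-1)\log n+O(1)$ & \cite{YG}\\
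edits & $t\le\min\{(\ell-1)/4,(\ell+2)/6\}$ & $t\log n+O(\log\log n)$ & \cite{XC}\\
deletions or edits & $t\ge2$ & $(2t-1)\log n+O(\log\log n)$ & \cite{EG,EG2}\\
\hline
deletions & $t\le2\floor{2\ell/3}$ & $t\log n+O(1)$ & \textbf{Theorem~\ref{thm_main}}\\
deletions & $t>2\floor{2\ell/3}$ & $(2t-2\floor{2\ell/3})\log n+O(1)$ & \textbf{Theorem~\ref{thm_main}}\\
edits & $t\le\ell-1$ & $t\log n+O(1)$ & \textbf{Theorem~\ref{thm_main}}\\
edits & $t\ge\ell$ & $(2t-\ell+1)\log n+O(1)$ & \textbf{Theorem~\ref{thm_main}}\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Organization}
Section~\ref{sec_pre} defines the two error models and breaks the difference between confusable sequences into local operations. Section~\ref{sec_gen} constructs the codes and proves their optimality in the stated ranges. Section~\ref{sec_eff} deals with encoding and decoding, and Section~\ref{sec_con} lists what is left open.

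\section{Preliminary}\label{sec_pre}
We write $\Sigma_q=\{0,\ldots,q-1\}$ and $[n]=\{1,\ldots,n\}$, and logarithms are to base two. The integers $q\ge2$, $\ell\ge2$ and $t\ge1$ are fixed. All constants may depend on them, and $n$ is assumed to be sufficiently large. The sequence $a^r$ consists of $r$ copies of the symbol $a$, and such a sequence is called \emph{constant}. A \emph{run} is a maximal nonempty constant substring. We denote by $\did(\bmz,\bmz')$ the least number of symbol insertions and deletions that turn $\bmz$ into $\bmz'$.

\subsection{Channel Model}
We follow the conventions of \cite{XC,YG}. Two known $\ell$-mers $\bmu$ and $\bmv$ are attached to the input $\bmx\in\Sigma_q^n$. This gives the sequence $\tx\triangleq\bmu\bmx\bmv$ of length $N\triangleq n+2\ell$, whose coordinates we index by $[N]$. The first and last entries of $\cR_\ell(\tx)$ are known. Errors act on the vector between them, which we call the \emph{interior}.
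\begin{itemize}
\item In the \emph{deletion model}, at most $t$ entries of the interior are deleted.
\item In the \emph{edit model}, the interior undergoes at most $t$ insertions, deletions and substitutions of $\ell$-mers in total.
\end{itemize}

\begin{definition}
Two distinct sequences in $\Sigma_q^n$ are \emph{confusable} if they can produce the same output. A set $\cC\subseteq\Sigma_q^n$ without confusable pairs is an \emph{$\ell$-read $t$-deletion correcting code} or an \emph{$\ell$-read $t$-edit correcting code}, according to the model. Its redundancy is $\rho(\cC)\triangleq\log(q^n/\abs{\cC})$.
\end{definition}

Thus, in the deletion model, two sequences are confusable when their interiors become equal after at most $t$ deletions from each. In the edit model, they are confusable when their interiors are at edit distance at most $2t$.

We treat both models together, using a cost function $c(\cdot,\cdot)$ and two integers $m$ and $\tau$:
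\begin{equation}\label{eq_par}
\begin{array}{llll}
\text{deletion model:}& c(b,b')=b+b',& m=\floor{2\ell/3},& \tau=2m;\\[2pt]
\text{edit model:}& c(b,b')=\max\{b,b'\},& m=\floor{\ell/2},& \tau=\ell-1.
\end{array}
\end{equation}
In both models $1\le m\le\ell-1$ and $m\le\tau\le2m$. We put
$$
T\triangleq\max\{t,\,2t-\tau\}.
$$

\subsection{Auxiliary Results}
\begin{definition}
Let $b,b'\ge0$. A \emph{$(b,b')$-splice} replaces a substring $\bms$ of length $\ell-1+b$ by a sequence $\bms'\ne\bms$ of length $\ell-1+b'$ that has the same first $\ell-1$ symbols and the same last $\ell-1$ symbols as $\bms$. The \emph{cost} of the splice is $c(b,b')$.
\end{definition}

Every splice has cost at least $1$, and its inverse is a splice of the same cost.

\begin{lemma}\label{lem_chain}
If $\bmx$ and $\bmy$ are confusable, then $\tx$ can be turned into $\ty$ by a series of splices of total cost at most $2t$.
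\end{lemma}
\begin{IEEEproof}
We can write
$$
\cR_\ell(\tx)=(\bme_0,\cP_1,\bme_1,\ldots,\cP_h,\bme_h),\qquad
\cR_\ell(\ty)=(\bme_0,\cP'_1,\bme_1,\ldots,\cP'_h,\bme_h),
$$
where the $\bme_i$ are $\ell$-mers and $\cP_i,\cP_i'$ are possibly empty vectors whose lengths $b_i,b_i'$ satisfy $\sum_ic(b_i,b_i')\le2t$. In the deletion model, the $\bme_i$ are the entries of a common output. In the edit model, they are the two end entries together with the entries that an optimal alignment of the interiors leaves unedited. That alignment makes at least $\max\{b_i,b_i'\}$ edits between $\bme_{i-1}$ and $\bme_i$.

Replace the vectors $\cP_i$ by $\cP_i'$ one at a time. Any two adjacent entries of an intermediate vector are adjacent in $\cR_\ell(\tx)$ or in $\cR_\ell(\ty)$, so every intermediate vector is a read vector. The entries $(\bme_{i-1},\cP_i,\bme_i)$ spell a substring of length $\ell+1+b_i$. Removing its first and last symbols leaves a substring of length $\ell-1+b_i$. This substring begins with the last $\ell-1$ symbols of $\bme_{i-1}$ and ends with the first $\ell-1$ symbols of $\bme_i$. The same description applies to $\cP_i'$. Hence each step with $\cP_i\ne\cP_i'$ is a $(b_i,b_i')$-splice.
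\end{IEEEproof}

\begin{corollary}\label{cor_close}
If $\bmx$ and $\bmy$ are confusable, then $\did(\tx,\ty)\le4t$, and $\did(\tx_I,\ty_I)\le12t$ for every interval $I\subseteq[N]$.
\end{corollary}
\begin{IEEEproof}
A $(b,b')$-splice can be carried out by $b+b'\le2c(b,b')$ symbol deletions and insertions, which gives the first bound. Since $\tx$ and $\ty$ have equal length, they have a common subsequence that misses at most $2t$ symbols of each. Positions matched by it differ by at most $2t$. So all but at most $2t+4t$ positions of $\tx$ in $I$ are matched to positions of $\ty$ in $I$. This gives the second bound.
\end{IEEEproof}

The next lemma says that a cheap splice shortens a periodic substring. Versions of this observation appear in \cite{XC} and \cite[Lemma II.1]{YG}.

\begin{lemma}\label{lem_short}
Let $\bmz'$ arise from $\bmz$ by a $(b,b')$-splice with $b\ge b'$ and cost $c\le\tau$. Put $k=\ell-1-b'$ and $d=b-b'$. Then $k\ge1$ and $d\ge1$, and we can write
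$$
\bmz=\bal\bmw^*\bbe,\qquad\bmz'=\bal\bmw\bbe,\qquad\abs{\bmw}=k,\qquad\abs{\bmw^*}=k+d,
$$
where $\bmw$ is both a prefix and a suffix of $\bmw^*$. If moreover $c\le m$, then $d\le m\le k$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq_par}, the bound $c\le\tau$ implies $b'\le\ell-1$, and it implies $b'\le\ell-2$ when $b'<b$. If $b=b'$, then $\bms$ and $\bms'$ have the same length, which is at most $2(\ell-1)$. They are then covered by their common prefix and suffix, contradicting $\bms\ne\bms'$. Hence $d\ge1$ and $k\ge1$.

Write $\bms'=\bms_1\bmw\bms_2$ with $\abs{\bms_1}=\abs{\bms_2}=b'$, so that $\abs{\bmw}=k$. The sequence $\bms$ begins with $\bms_1\bmw$, ends with $\bmw\bms_2$, and has length $2b'+k+d$. So $\bms=\bms_1\bmw^*\bms_2$ with $\bmw^*$ as claimed.

Now let $c\le m$. Then $d\le c\le m$. In the deletion model, $m\ge2b'+1=2\ell-1-2k$ and $2\ell\ge3m$, so $2k\ge2m-1$. In the edit model, $m\ge b'+1=\ell-k$ and $\ell\ge2m$. In both cases $k\ge m$.
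\end{IEEEproof}

We also need three standard facts about power sums.

\begin{lemma}\label{lem_power}
Let $p>T$ be a prime.
\begin{enumerate}[$(i)$]
\item Two multisets over $\F_p$ of the same size $s\le T$ are equal if their $\nu$-th power sums agree for all $\nu\in[T]$.
\item Let $1\le s\le T$, let $\xi_1,\ldots,\xi_s\in\F_p^*$ be distinct, and let $\gamma_1,\ldots,\gamma_s\in\F_p^*$. Then $\sum_i\gamma_i\xi_i^\nu\ne0$ for some $\nu\in[T]$.
\item Let $\gamma_1,\ldots,\gamma_T\in\F_p^*$ and $\delta_1,\ldots,\delta_T\in\F_p$. The system $\sum_{i=1}^T\gamma_i\xi_i^\nu=\delta_\nu$, $\nu\in[T]$, has at most $T!$ solutions in which $\xi_1,\ldots,\xi_T\in\F_p$ are distinct.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part (i) follows from Newton's identities, and part (ii) from the Vandermonde determinant. In (iii), the Jacobian determinant is $T!\prod_i\gamma_i\prod_{i<j}(\xi_j-\xi_i)$, so the solutions in question are nonsingular. A system of $T$ polynomial congruences in $T$ unknowns modulo a prime has at most as many nonsingular solutions as the product of the degrees \cite{Wooley}. Here this product is $T!$.
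\end{IEEEproof}

\section{General Constructions}\label{sec_gen}
We first attach to each sequence a multiset, called its profile. We show that, with few exceptions, confusable sequences with the same number of long runs have close profiles. We then hash the profile by $T$ power sums.

\subsection{Markers and Profiles}
\begin{definition}
A \emph{marker} is a run of length at least $m$. If $\bmz$ has $J=J(\bmz)$ markers, write
$$
\bmz=\bmg_0\,a_1^{r_1}\,\bmg_1\,a_2^{r_2}\cdots a_J^{r_J}\,\bmg_J,
$$
where $a_j^{r_j}$ is the $j$-th marker. The possibly empty sequences $\bmg_j$ are the \emph{gaps}. Put $a_0=0$ and $L(\bmz)=r_1+\cdots+r_J$. The \emph{profile} $f(\bmz)$ is the multiset that contains
\begin{itemize}
\item $r_j$ copies of the \emph{marker item} $j$, for each $1\le j\le J$, and
\item one copy of the \emph{gap item} $(j,a_j,\bmg_j)$, for each $0\le j\le J$.
\end{itemize}
\end{definition}

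We identify a profile with its vector of multiplicities. The profile determines $\bmz$ and has $L(\bmz)+J(\bmz)+1$ elements. Changing one gap item moves it by $2$ in the $\ell_1$-norm.

Inserting a symbol extends a run, adds a run of length one, or splits a run around the new symbol. In each case $J$ changes by at most $2$. Hence
\begin{equation}\label{eq_J}
\abs{J(\bmz)-J(\bmz')}\le2\did(\bmz,\bmz').
\end{equation}

The following lemma is the main structural step.

\begin{lemma}\label{lem_effect}
Let $\bmz$ and $\bmz'$ differ by a splice of cost $c\le\tau$.
\begin{enumerate}[$(i)$]
\item If $c\le m$, then $J(\bmz)=J(\bmz')$.
\item If $J(\bmz)=J(\bmz')$, then $\norm{f(\bmz)-f(\bmz')}\le c$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
By symmetry we may assume $b\ge b'$ and use the notation of Lemma~\ref{lem_short}. For (i) we may assume $d\le m\le k$. Put $D=\norm{f(\bmz)-f(\bmz')}$. For (ii) it is enough to show $D\le b'+d$, because $b'+d=b\le c$. Since $m\le\ell-1$, we have
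\begin{equation}\label{eq_mk}
m-k\le b'.
\end{equation}

\emph{Case 1: $\bmw^*$ is constant.} A run of length $r+d$ in $\bmz$ becomes a run of length $r\ge k$ in $\bmz'$, and nothing else changes. If $k\ge m$, both runs are markers, which proves (i). Suppose that $J(\bmz)=J(\bmz')$. If both runs are markers, then $D=d$. Otherwise neither is a marker, one gap item changes, and $D=2$. In that event $k<m$, so $b'+d\ge2$ by \eqref{eq_mk}.

\emph{Case 2: $\bmw$ is not constant.} Write $\bmw=\bmw_0a^i$, where $a^i$ is the last run of $\bmw$, and let $a'\ne a$ be the last symbol of $\bmw_0$. Then $\bmw^*=\bmw_0\bmh a^i$ with $\abs{\bmh}=d$. Since $\bmw^*$ begins with $\bmw_0a$ and ends with $a'a^i$, the sequence $\bmh$ begins with $a$ and ends with $a'$. Thus the runs of $\bmz$ are those of $\bmz'$, with the runs of $\bmh$ inserted between two consecutive ones. Moreover, $d\ge2$, and every run of $\bmh$ is shorter than $d$. If $d\le m$, none of them is a marker, which proves (i). If $J(\bmz)=J(\bmz')$, then $\bmh$ contains no marker and lies in a single gap. So $D=2\le d$.

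\emph{Case 3: $\bmw=a^k$, and $\bmw^*$ is not constant.} Write $\bmw^*=a^{k_1}\bmh a^{k_2}$, where $k_1,k_2\ge k$ and the nonempty sequence $\bmh$ neither begins nor ends with $a$. From $k_1+\abs{\bmh}+k_2=k+d$ we get
\begin{equation}\label{eq_three}
d\ge k+1\ge2,\qquad k_1,k_2\le d-1,\qquad\abs{\bmh}\le d-k.
\end{equation}
The first inequality is incompatible with $d\le m\le k$, so this case does not arise in (i).

Suppose that $J(\bmz)=J(\bmz')$. Let the run of $\bmz'$ containing $\bmw$ have length $r'=i+k+j$, where $i$ symbols lie in $\bal$ and $j$ symbols lie in $\bbe$. In $\bmz$ this run is replaced by the block $a^{i+k_1}\bmh a^{k_2+j}$, which is a union of runs. All other runs are unchanged. If $r'<m$, the block contains no marker, one gap item changes, and $D=2\le d$.

If $r'\ge m$, the block contains exactly one marker. Let $r$ be its length. At least one of the two outer runs of the block is not a marker, so $k<m$. Hence $m\ge2$, and $b'\ge1$ by \eqref{eq_mk}. There are two possibilities.
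\begin{itemize}
\item The marker is an outer run, say the left one; the other case is symmetric. Then only one gap item changes, so $D=2+\abs{r-r'}$. By \eqref{eq_three}, $r-r'\le k_1-k\le d-2$. The right outer run is not a marker, so $r'-r\le j\le m-1-k\le b'-1$. Therefore $D\le\max\{d,b'+1\}\le b'+d$.
\item The marker lies in $\bmh$. Then at most two gap items change, so $D\le4+\abs{r-r'}$. By \eqref{eq_three}, $r-r'\le(d-k)-m\le d-3$. Neither outer run is a marker, so $i,j\le m-1-k$, and $r'-r\le(2m-2-k)-m\le b'-2$. Therefore $D\le\max\{d+1,b'+2\}\le b'+d$.
\end{itemize}
This proves (ii) in all cases.
\end{IEEEproof}

\begin{proposition}\label{prop_dich}
There is a constant $C_1$ with the following property. For each $\bmx\in\Sigma_q^n$ there is a set $\cE(\bmx)$ of at most $C_1n^T$ sequences such that
$$
\norm{f(\tx)-f(\ty)}\le2t
$$
for every $\bmy\notin\cE(\bmx)$ that is confusable with $\bmx$ and satisfies $J(\ty)=J(\tx)$.
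\end{proposition}
\begin{IEEEproof}
Let $\cE(\bmx)$ consist of all $\bmy\ne\bmx$ such that $\ty$ can be reached from $\tx$ by at most $2t-\tau$ splices of total cost at most $2t$. This set is empty if $2t\le\tau$. All intermediate sequences have length at most $N+2t$, and each splice is specified by a position and a bounded amount of further data. Since $2t-\tau\le T$, we have $\abs{\cE(\bmx)}=O(n^T)$.

Let $\bmy$ be as in the statement. Take the splices given by Lemma~\ref{lem_chain}, with costs $c_1,\ldots,c_s$. Then $s\le2t-\sum_i(c_i-1)$, and $s>2t-\tau$ because $\bmy\notin\cE(\bmx)$. Hence
\begin{equation}\label{eq_excess}
\sum_{i=1}^s(c_i-1)<\tau\le2m.
\end{equation}
In particular, every $c_i$ is at most $\tau$, so Lemma~\ref{lem_effect} applies to each splice. Suppose that some splice changes $J$. Since $J(\tx)=J(\ty)$, at least two splices do so. Each of them costs at least $m+1$ by Lemma~\ref{lem_effect}~(i), which contradicts \eqref{eq_excess}. So every splice preserves $J$. Lemma~\ref{lem_effect}~(ii) and the triangle inequality now give $\norm{f(\tx)-f(\ty)}\le\sum_ic_i\le2t$.
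\end{IEEEproof}

There are exponentially many gap items, but only linearly many are relevant to a typical sequence. This is what keeps the second-order term of the redundancy bounded. Let $\cU(\bmx)$ be the set of gap items that occur in $f(\ty)$ for some $\bmy$ confusable with $\bmx$.

\begin{lemma}\label{lem_near}
There is a constant $C_2$ such that $\abs{\cU(\bmx)}\le C_2n$ for at least half of all $\bmx\in\Sigma_q^n$.
\end{lemma}
\begin{IEEEproof}
Let $\bmy$ be confusable with $\bmx$, and let $(j,a,\bmg)$ be a gap item of $\ty$ with $\abs{\bmg}=\lambda$. Let $i$ be the last position of the $j$-th marker of $\ty$, with $i=0$ if $j=0$. Then $\bmg=\ty_{[i+1,i+\lambda]}$ and $j=J(\ty_{[1,i]})$. Corollary~\ref{cor_close} and \eqref{eq_J} give
\begin{equation}\label{eq_near}
\did\left(\tx_{[i+1,i+\lambda]},\bmg\right)\le12t,\qquad\abs{j-J\left(\tx_{[1,i]}\right)}\le24t.
\end{equation}
So, given $\bmx$, $i$ and $\bmg$, there are only $O(1)$ choices for $(j,a)$.

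A gap does not contain $m$ consecutive equal symbols. Cutting it into blocks of length $m$ shows that there are at most $q^\lambda\theta^{\floor{\lambda/m}}$ possible gaps of length $\lambda$. Here $\theta=1-q^{1-m}<1$, and $0^0=1$. Now let $\bmx$ be uniformly random, and fix $i$ and $\bmg$. There are $O((\lambda+1)^{12t})$ sequences within distance $12t$ of $\bmg$, and $\tx_{[i+1,i+\lambda]}$ equals any given one with probability at most $q^{2\ell-\lambda}$. Summing the probability of the first condition in \eqref{eq_near} over $i$ and $\bmg$, we obtain
$$
\mathbb{E}\abs{\cU(\bmx)}=O\Bigl(n\sum_{\lambda\ge0}(\lambda+1)^{12t}\,\theta^{\floor{\lambda/m}}\Bigr)=O(n).
$$
The lemma follows from Markov's inequality.
\end{IEEEproof}

\subsection{Power Sums with Random Locators}
Fix an integer constant $K$ such that
\begin{equation}\label{eq_K}
K\ge5,\qquad K\ge10C_2,\qquad C_1\,T!\,(2/K)^T\le1/9.
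\end{equation}
Let $p$ be the smallest prime greater than $2Kn$, and put $M=(p-1)/2$. Then $p=O(n)$ and $M\ge Kn$. In particular, $M\ge4N+4$ for large $n$. Split $\F_p^*$ into $A_0=\{1,\ldots,M\}$ and $A_1=\{M+1,\ldots,2M\}$.

We give each item $\omega$ a random \emph{locator} $\phi(\omega)$. The marker items $1,\ldots,N$ receive distinct elements of $A_0$, chosen uniformly among all such assignments. Independently, the finitely many gap items of sequences of length $N$ receive independent uniform elements of $A_1$. For $\nu\in[T]$ define
$$
F_\nu(\bmx)\triangleq\sum_{\omega\in f(\tx)}\phi(\omega)^\nu\in\F_p,
$$
where items are counted with multiplicity. The \emph{syndrome} of $\bmx$ is
$$
S(\bmx)\triangleq\bigl(J(\tx)\bmod(8t+1),\;L(\tx)\bmod(8t+1),\;F_1(\bmx),\ldots,F_T(\bmx)\bigr).
$$
We call $\bmx$ \emph{isolated} if no sequence confusable with $\bmx$ has the same syndrome.

\begin{proposition}\label{prop_iso}
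If $\abs{\cU(\bmx)}\le C_2n$, then $\bmx$ is isolated with probability at least $3/4$.
\end{proposition}
\begin{IEEEproof}
Let $\bmy$ be confusable with $\bmx$. By Corollary~\ref{cor_close} and \eqref{eq_J}, $\abs{J(\tx)-J(\ty)}\le8t$. So the syndromes differ unless $J(\tx)=J(\ty)$, and from now on we consider only such $\bmy$. Put $\Delta=f(\tx)-f(\ty)$, and define $\mu_{\bmy}:\F_p^*\to\mathbb{Z}$ by
$$
\mu_{\bmy}(\xi)=\sum_{\omega:\,\phi(\omega)=\xi}\Delta(\omega).
$$
Then $\abs{\mu_{\bmy}(\xi)}\le N+1<p$, and
\begin{equation}\label{eq_mu}
F_\nu(\bmx)-F_\nu(\bmy)=\sum_{\xi}\mu_{\bmy}(\xi)\,\xi^\nu.
\end{equation}
We bound three events, which together cover all ways in which $\bmx$ can fail to be isolated.

\emph{Event 1: $\mu_{\bmy}=0$ for some $\bmy$.} Each marker item shares its locator with no other item. So $\mu_{\bmy}=0$ forces $\tx$ and $\ty$ to have the same marker lengths. Such a $\bmy$ differs from $\bmx$ in $k\ge1$ gap items. It is determined by $\bmx$ and its $k$ new gap items, which form a $k$-subset of $\cU(\bmx)$. The $k$ old and $k$ new items are pairwise distinct, so their locators are independent. For $\mu_{\bmy}=0$, the new locators must be a rearrangement of the old ones, and this has probability at most $k!/M^k$. By \eqref{eq_K}, Event 1 has probability at most
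$$
\sum_{k\ge1}\binom{\abs{\cU(\bmx)}}{k}\frac{k!}{M^k}\le\sum_{k\ge1}10^{-k}=\frac19.
$$

\emph{Event 2: $\mu_{\bmy}\ne0$ and $S(\bmy)=S(\bmx)$ for some $\bmy\notin\cE(\bmx)$.} This event is empty. Indeed, suppose that $\bmy\notin\cE(\bmx)$ and $S(\bmy)=S(\bmx)$. By Proposition~\ref{prop_dich}, $\norm{\Delta}\le2t$. The entries of $\Delta$ sum to $L(\tx)-L(\ty)$. This number is divisible by $8t+1$ and has absolute value at most $2t$, so it is zero. The positive and negative parts of $\Delta$ are therefore multisets of the same size, which is at most $t\le T$. Their locators have the same first $T$ power sums. Lemma~\ref{lem_power}~(i) gives $\mu_{\bmy}=0$.

\emph{Event 3: $\mu_{\bmy}\ne0$ and $S(\bmy)=S(\bmx)$ for some $\bmy\in\cE(\bmx)$.} Fix $\bmy$. The support of $\Delta$ contains at most $N$ marker items and at most $2N+2$ gap items. Condition on its partition into classes of items with equal locators. The locators of the classes are then uniformly distributed over all injective assignments that send marker classes to $A_0$ and gap classes to $A_1$.

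Define the weight of a class as the sum of $\Delta$ over it. The weights are fixed by the partition, and the nonzero weights are exactly the nonzero values of $\mu_{\bmy}$. In particular, they are nonzero modulo $p$. If no class has nonzero weight, then $\mu_{\bmy}=0$. If between $1$ and $T$ classes have nonzero weight, then $S(\bmy)\ne S(\bmx)$ by \eqref{eq_mu} and Lemma~\ref{lem_power}~(ii).

In the remaining case, select $T$ classes of nonzero weight, and condition also on the locators of all other classes. The selected locators are uniform over a set of at least $(M-2N-2)^T\ge(M/2)^T$ tuples with distinct entries. By Lemma~\ref{lem_power}~(iii), at most $T!$ of these tuples make \eqref{eq_mu} vanish for every $\nu\in[T]$. So each $\bmy$ contributes probability at most $T!\,(2/M)^T$. By \eqref{eq_K}, Event 3 has probability at most $C_1n^T\,T!\,(2/M)^T\le1/9$.

Altogether, $\bmx$ fails to be isolated with probability at most $2/9<1/4$.
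\end{IEEEproof}

\subsection{Correcting Multiple Deletions and Edits}
By Lemma~\ref{lem_near} and Proposition~\ref{prop_iso}, the expected number of isolated sequences is at least $3q^n/8$. Fix a choice of $\phi$ for which there are at least this many. For a syndrome value $\sigma$, define
$$
\cC(n;\sigma)=\left\{\bmx\in\Sigma_q^n:\bmx\text{ is isolated and }S(\bmx)=\sigma\right\}.
$$

\begin{theorem}\label{thm_main}
Let $q\ge2$, $\ell\ge2$ and $t\ge1$ be fixed.
\begin{enumerate}[$(i)$]
\item There are $q$-ary $\ell$-read $t$-deletion correcting codes of length $n$ with redundancy at most
$$\max\{t,\,2t-2\floor{2\ell/3}\}\log n+O(1).$$
\item There are $q$-ary $\ell$-read $t$-edit correcting codes of length $n$ with redundancy at most
$$\max\{t,\,2t-\ell+1\}\log n+O(1).$$
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
In either model, $\cC(n;\sigma)$ contains no confusable pair, by the definition of an isolated sequence. The syndrome takes at most $(8t+1)^2p^T$ values. So for some $\sigma$,
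$$
\rho(\cC(n;\sigma))\le T\log p+2\log(8t+1)+\log(8/3)=T\log n+O(1).
$$
Substituting the values of $\tau$ from \eqref{eq_par} gives (i) and (ii).
\end{IEEEproof}

The matching lower bound is due to Xie and Chen \cite{XC}, and follows Levenshtein's packing argument \cite{Lev}. We include a proof to show that it needs no relation between $\ell$ and $t$.

\begin{lemma}\label{lem_lower}
Every $\ell$-read $t$-deletion correcting code $\cC\subseteq\Sigma_q^n$ satisfies $\rho(\cC)\ge t\log n-O(1)$.
\end{lemma}
\begin{IEEEproof}
Cut the first $(\ell+2)\floor{n/(\ell+2)}$ symbols of $\bmx$ into blocks of length $\ell+2$. By Hoeffding's inequality, there is a constant $\gamma>0$ such that all but $q^ne^{-\Omega(n)}$ sequences have at least $\lceil\gamma n\rceil$ blocks equal to $10^\ell1$. Take such an $\bmx$, choose $t$ of these blocks, and delete one zero from each, obtaining $\bmz\in\Sigma_q^{n-t}$. The vector $\cR_\ell(\bmu\bmz\bmv)$ arises from $\cR_\ell(\tx)$ by deleting $t$ interior copies of $0^\ell$. Different choices of blocks give different run lengths, and hence different sequences $\bmz$. No $\bmz$ can arise from two codewords. Thus
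$$
\abs{\cC}\le q^{n-t}\Big/\binom{\lceil\gamma n\rceil}{t}+q^ne^{-\Omega(n)}=O(q^n/n^t),
$$
as required.
\end{IEEEproof}

Every $\ell$-read $t$-edit correcting code corrects $t$ deletions, so Lemma~\ref{lem_lower} applies to both models.

\begin{corollary}\label{cor_opt}
For all $q\ge2$ and $\ell\ge2$, the minimum redundancy is $t\log n+O(1)$ for $\ell$-read $t$-deletion correcting codes with $t\le2\floor{2\ell/3}$, and for $\ell$-read $t$-edit correcting codes with $t\le\ell-1$.
\end{corollary}

\begin{remark}\label{rem_limit}
The value $m=\floor{2\ell/3}$ balances two ways of destroying a marker in the deletion model. Removing one period from a long repetition of $0^m1$ costs $m+1$. For $m\ge2$, shortening a run from length $m$ to length $m-1$ costs $2(\ell-m)+1$. Lowering $m$ makes the first splice cheaper, and raising $m$ makes the second one cheaper. This explains where our argument stops. It is not a lower bound on the redundancy.
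\end{remark}

\section{Encoding and Decoding}\label{sec_eff}
The table of all locators has exponential size. We now show that a polynomial part of it is enough, and we add an encoder. The encoder appends a protected syndrome, as in \cite{XC,YG}. It also uses a random mask whose index carries part of the message, following the bits-back principle \cite{HvC}.

\begin{theorem}\label{thm_eff}
In either model and for every large $n$, there is a table of size polynomial in $n$ with the following properties.
\begin{enumerate}[$(i)$]
\item Given the table, some code of length $n$ and redundancy $T\log n+O(1)$ can be decoded in polynomial time.
\item Given the table, some code of length $n+O(\log n)$ and redundancy $T\log n+O(\log\log n)$ can be encoded and decoded in polynomial time.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Call $\bmx$ \emph{regular} if every gap of $\tx$ is shorter than $\Lambda$. The count in the proof of Lemma~\ref{lem_near} shows that the fraction of irregular sequences is at most $Nq^{2\ell}\theta^{\floor{\Lambda/m}}$. This is $o(1)$ for a suitable $\Lambda=\Theta(\log n)$. The table lists the locators of all marker items and of all gap items with gaps shorter than $\Lambda$. It has polynomial size and determines $S$ on regular sequences.

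Let $\cG$ be the set of regular sequences whose syndrome differs from that of every regular sequence confusable with them. It contains all regular isolated sequences, so $\abs{\cG}\ge q^n/4$. By Corollary~\ref{cor_close}, the sequences confusable with a given one can be listed in polynomial time. Hence membership in $\cG$ can be tested in polynomial time.

For (i), take the largest set of the form $\{\bmx\in\cG:S(\bmx)=\sigma\}$. The decoder lists the $O(n^t)$ inputs that could have produced the received vector, and returns the only one in this set.

For (ii), let $B=\lceil5n\ln q\rceil$, and draw independent uniform masks $\bmz_1,\ldots,\bmz_{8B}\in\Sigma_q^n$. Call $h\in[8B]$ \emph{admissible} for $\bmx$ if $\bmx+\bmz_h\in\cG$, where addition is modulo $q$. The expected number of admissible indices is at least $2B$. By the Chernoff bound, there are fewer than $B$ with probability at most $e^{-B/4}<q^{-n}$. So the masks can be fixed, and added to the table, in such a way that every $\bmx$ has at least $B$ admissible indices.

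Next, choose greedily a map $E$ from pairs $(h,\sigma)$ to $\Sigma_q^{n'}$ such that the images of distinct pairs are at distance $\did>12t$. Each choice excludes $O((n')^{12t})$ sequences, so we may take
$$
n'\log q=\log B+T\log p+O(\log\log n).
$$
The map $E$ is also stored in the table. To encode a message $(\bmx,i)\in\Sigma_q^n\times[B]$, let $h$ be the $i$-th smallest index admissible for $\bmx$, put $\bmy=\bmx+\bmz_h$, and send
$$
\bmc=\bmy\,\bmv\,E(h,S(\bmy)).
$$
The message can be computed from $\bmc$ in polynomial time, so the encoder is injective. The redundancy is $(\ell+n')\log q-\log B=T\log n+O(\log\log n)$.

Suppose that two codewords $\bmc$ and $\bmc'$, with first parts $\bmy$ and $\bmy'$, are confusable. By Corollary~\ref{cor_close}, their last $n'$ symbols are at distance at most $12t$, and so they coincide. Hence $S(\bmy)=S(\bmy')$ and $\bmy\ne\bmy'$. The interiors for $\bmc$ and $\bmc'$ consist of the interiors for $\bmy$ and $\bmy'$, followed by one and the same vector. Removing a common suffix changes neither the edit distance nor the number of deletions needed to reach a common subvector. So $\bmy$ and $\bmy'$ are confusable, which contradicts $\bmy,\bmy'\in\cG$.

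The decoder lists the $O(n^t)$ possible inputs. It tests each of them by extracting a candidate message and encoding it again. Exactly one input passes the test.
\end{IEEEproof}

The existence of the table is proved probabilistically. We do not give a deterministic polynomial-time algorithm that finds it.

\section{Conclusion}\label{sec_con}
We determined, up to an additive constant, the optimal redundancy for correcting $t\le2\floor{2\ell/3}$ deletions or $t\le\ell-1$ edits in the $\ell$-symbol read channel. For every larger $t$, we lowered the coefficient of $\log n$ to $2t-2\floor{2\ell/3}$ and $2t-\ell+1$, respectively; for edits with $\ell=2$, this equals the known coefficient and improves only the second-order term. The proof uses one set of power sums both as an algebraic code and as a random hash.

The natural remaining question is whether $t\log n+O(1)$ is achievable for all $\ell\ge2$ and all $t$. We have neither proved nor disproved this. The first case that our bound leaves open is $(\ell,t)=(2,3)$, where the optimal coefficient lies between $3$ and $4$. The difficulty comes from pairs that differ by two of the splices in Remark~\ref{rem_limit} together with many changes of run lengths. A second open problem is to choose the locators explicitly.

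\end{document}
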